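\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rev}[1]{R^{\bullet}(#1)}
\newcommand{\erank}[1]{\chi^{\prime}_{e}(#1)}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\ex}{ex}

\title{Minimum Space in $\Theta(n^{3/2})$ Moves:\\ Reversible Pebbling of Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Komarath, Sarma and Sawlani proved that the reversible pebbling number of a rooted tree is $\erank{U}+1$, where $\erank{U}$ is the edge rank coloring number of the underlying undirected tree $U$. They asked whether this number of pebbles can always be attained in polynomially many moves. The known bound for trees with $n$ vertices was $n^{O(\log n)}$.

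Our main result is that every tree can be pebbled with $\erank{U}+1$ pebbles in $O(n^{3/2})$ moves. This is best possible: there are caterpillars on which every pebbling with that many pebbles makes $\Omega(n^{3/2})$ moves. In particular, chains, whose exponent $1.3317\ldots$ was recently determined by Yokoyama, are not the slowest trees.

The same authors asked for a polynomial time algorithm that finds a shortest pebbling of a tree among those with the fewest pebbles. We show that the corresponding decision problem is NP-complete.
\end{abstract}

\section{Introduction}

The reversible pebble game of Bennett \cite{Ben89} models computations in which a stored value can be erased only by undoing the step that produced it. The game is played on a DAG with a single sink. A move places a pebble on a vertex or removes one from it, and either kind of move requires pebbles on all in-neighbors of that vertex. Play begins with an empty graph and has to finish with one pebble, on the sink. Pebbles measure space and moves measure time. We call a pebbling \emph{optimal} if it uses as few pebbles as possible.

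On general DAGs, finding the least number of pebbles is PSPACE-complete \cite{Chan13}. Trees are much better behaved. Komarath, Sarma and Sawlani \cite{KSS} showed that on a tree this number exceeds the edge rank coloring number by exactly one, so the algorithm of Lam and Yue \cite{LY} computes it.

The length of optimal pebblings has been understood only for chains. Knill \cite{Knill} found an exact recursion for it, and Yokoyama \cite{Yok} recently showed that it grows as $n^{1.3317\ldots+o(1)}$. For arbitrary trees, the upper bound recorded in \cite{KSS} is $n^{O(\log n)}$, and that paper improves it to $n^{O(\log\log n)}$ for complete binary trees. It closes with three problems. Do complete binary trees have optimal pebblings of polynomial length? Do all trees? Can a shortest optimal pebbling be found in polynomial time? We know of no later work that answers them. (The sharp bounds for binary trees in \cite{LLJ} concern the spooky pebble game, which has an additional kind of move.)

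\paragraph{Our Results:} We strengthen the theorem of \cite{KSS} by adding the best possible time bound to it. Every tree with $n$ vertices has a pebbling with $\erank{U}+1$ pebbles and $O(n^{3/2})$ moves (Theorem~\ref{thm:main}), and some trees need $\Omega(n^{3/2})$ moves (Theorem~\ref{thm:lower}). The upper bound comes with a trade-off: for each fixed $c$, a further $s$ pebbles reduce the time to $O(n+n^{3/2}/(s+1)^{c})$. No bound on the degree is assumed. For bounded degree, some polynomial bound is already immediate from Lemma~\ref{lem:moves} below, since the pebbling number is then $O(\log n)$.

The proof starts from Knill's recursion. It pebbles a subtree, pebbles the rest of the tree, and unpebbles the subtree, and the first of these three calls has a spare pebble. We spend spare pebbles on rebalancing the strategy trees of \cite{KSS}, by an analogue of the rotations used in search trees. The price of a pebble is lowered slowly as spare pebbles accumulate. Exponential weights with a slowly varying rate also occur in Yokoyama's analysis of chains.

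\paragraph{Complexity of Shortest Optimal Pebblings:} We show that it is NP-complete to decide whether a tree has an optimal pebbling with at most a given number of moves (Theorem~\ref{thm:np}). Membership in NP follows from the main result. Thus the first two problems of \cite{KSS} have positive answers, and the third has a negative answer unless $\mathrm{P}=\mathrm{NP}$.

\section{Preliminaries}

Trees are rooted, with edges directed towards the root. A \emph{subtree} is any connected subgraph, rooted at its highest vertex. We write $|X|$ for the number of vertices of $X$, and $X_u$ for the subtree formed by $u$ and its descendants in $X$. An edge $(u,v)$ of $X$ has the \emph{lower side} $X_u$ and the \emph{upper side} $X\setminus X_u$.

Let $t(T,k)$ be the least number of moves in a pebbling of $T$ that never has more than $k$ pebbles on the tree, with $t(T,k)=\infty$ if there is none. The pebbling number $\rev{T}$ is the least $k$ with $t(T,k)<\infty$. An \emph{edge rank coloring} assigns integers to the edges so that any two edges of equal color are separated by an edge of larger color. The least number of colors in such a coloring of $U$ is $\erank{U}$.

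We use the strategy trees of \cite{KSS}, except that a leaf may be larger than one vertex.

\begin{definition}[Strategy Tree]
A \emph{strategy tree} for $T$ is a binary tree whose nodes are subtrees of $T$ and whose root is $T$. Each internal node $X$ is labelled by an edge of $X$. Its left child $A$ is the lower side of this edge and its right child $B$ is the upper side, and we write $X=(A,B)$. The strategy tree is \emph{complete} if every leaf is a single vertex.
\end{definition}

We write $d(X)$ for the depth of a node $X$, the root having depth $0$, and $\ell(X)$ for the number of left turns on the path from the root to $X$. A \emph{frontier} of $X$ is a set of nodes at or below $X$ that partitions $X$. The \emph{right path} of a node $A$ is the sequence $A=Z_0,Z_1,\ldots$ given by $Z_{j-1}=(C_j,Z_j)$, and it ends in a leaf. We call $C_1,C_2,\ldots$ the \emph{clusters} of $A$.

\begin{theorem}[\cite{KSS}]\label{thm:kss}
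Let $T$ be a rooted tree with underlying undirected tree $U$. Then $\rev{T}=\erank{U}+1$. Moreover, $\rev{T}\le k$ if and only if $T$ has a complete strategy tree whose leaves have depth at most $k-1$.
\end{theorem}

Every node $X$ of such a strategy tree satisfies $\rev{X}\le k-d(X)$. The theorem also shows that $\rev{X}\le\rev{T}\le|T|$ for every subtree $X$, and that a chain with $n$ vertices has pebbling number at most $\lceil\log_2 n\rceil+1$.

\begin{lemma}\label{lem:moves}
If an edge of $T$ has lower side $A$ and upper side $B$, then
\begin{equation}\label{eq:rec}
t(T,k)\le t(A,k)+t(B,k-1)+t(A,k-1).
\end{equation}
Hence, for any strategy tree and any frontier $\mathcal F$ of its root,
\[
t(T,k)\le\sum_{X\in\mathcal F}\ \sum_{i=0}^{\ell(X)}\binom{\ell(X)}{i}\,t\bigl(X,k-d(X)+i\bigr).
\]
\end{lemma}
\begin{proof}
Pebble $A$. Keep the pebble on its root and pebble $B$. Keep the pebble on the root of $B$ and run a pebbling of $A$ backwards. This proves \eqref{eq:rec}, and the second inequality follows by induction.
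\end{proof}

Suppose that a subtree $Y$ is a union of leaves of a strategy tree. To \emph{restrict} the strategy tree to $Y$, intersect every node with $Y$, delete the empty nodes, and suppress the nodes that have one child. The result is a strategy tree for $Y$, and no depth increases.

\begin{definition}[Lift]
Let $e$ be the label of a node at or below $X$. To \emph{lift $e$ to $X$}, relabel $X$ by $e$, and give each side of $e$ the restriction of the old strategy tree of $X$.
\end{definition}

\begin{lemma}\label{lem:lift}
Let $X=Y_0,\ldots,Y_p$ be the path from $X$ to the node labelled $e$, and call the nodes $X_i=Y_{i-1}\setminus Y_i$ its \emph{side pieces}. Each side piece lies on one side of $e$, and those on the lower side are left children. After lifting $e$ to $X$, the following hold.
\begin{enumerate}
\item The side pieces and the children of $Y_p$ are still nodes, with the same strategy trees below them.
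\item The depth of $X_i$ changes by $1-a$, where $a$ counts the earlier side pieces on the opposite side of $e$. The depth of a child of $Y_p$ decreases by the number of side pieces on the opposite side.
\item The right path of the lower side splits off the lower side pieces in their old order and then arrives at the left child of $Y_p$.
\item For each label other than $e$, the new left child is a subset of the old one.
\end{enumerate}
\end{lemma}
\begin{proof}
A side piece is connected and does not contain $e$, so it lies on one side. If $X_i$ is a right child, it is attached above the root of $Y_i$. Since $e$ is an edge of $Y_i$, this puts $X_i$ on the upper side. Restricting to one side suppresses one node of the path for each side piece on the other side, and it also suppresses $Y_p$. The new label at $X$ adds one level. All four statements follow.
\end{proof}

We shall also need a crude way to spend many spare pebbles.

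\begin{lemma}\label{lem:split}
For every integer $r\ge1$, every tree $T$ has a strategy tree whose leaves $X$ satisfy $|X|\le\max\{1,|T|/r\}$, $\ell(X)\le2$ and $d(X)+\rev{X}\le\rev{T}+r$.
\end{lemma}
\begin{proof}
As long as the remaining tree has an edge whose lower side has more than $|T|/r$ vertices, cut off a minimal such lower side. There are fewer than $r$ cuts. Every resulting piece $W$, including the last, has $d(W)\le r$ and $\ell(W)\le1$, and all lower sides within $W$ have at most $|T|/r$ vertices. Now split $W$ along the right path of a complete strategy tree of depth $\rev{W}-1$, making its clusters leaves.
\end{proof}

\begin{corollary}\label{cor:linear}
For each fixed $a>0$, we have $t(T,\rev{T}+s)=O(n)$ whenever $|T|=n$ and $s\ge n^{a}-1$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:split} recursively $j=\lceil2/a\rceil$ times, with $r=\lceil n^{a/2}\rceil$. The leaves are then single vertices. For large $n$ we have $jr\le s$, and Lemma~\ref{lem:moves} gives at most $4^{j}n$ moves.
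\end{proof}

This extends the linear time pebblings of chains \cite{Kra} and of bounded degree trees \cite{KSS}, by a similar decomposition.

\section{Rebalancing Strategy Trees}

In this section we suppose that each additional pebble divides the time by a factor $y$. By Lemma~\ref{lem:moves}, each level of a strategy tree then costs a factor $y$, and each left turn costs a further factor $1+1/y$. We show that, at any such price, a tree can be split so that the total cost falls well below $n^{3/2}$ (Proposition~\ref{prop:step}).

Fix $y>1$. Constants in this section may depend on $y$. Put
\begin{gather*}
q=1+1/y,\qquad \theta=y^{2/3},\qquad \delta=\theta-1,\qquad \rho=y-\tfrac14,\\
\mu=1.6\,\delta,\qquad \sigma=\rho-1.05\,\mu,\qquad \xi=\max\{0,\delta(1-9\delta)/4\}.
\end{gather*}
The first lemma collects the numerical facts that we need.

\begin{lemma}\label{lem:num}
The following statements hold.
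\begin{enumerate}
\item[(a)] $\sigma>0.727$ and $\delta(1-\rho\theta)\le\xi\le\min\{1/144,\delta/4\}$.
\item[(b)] $1+qz^{3/2}<(1+z)^{3/2}$ for $0<z\le\rho$, and $1+qz^{3/2}<(1-\xi+z)^{3/2}$ for $\frac12\le z\le\rho$.
\item[(c)] $\frac qy\,m^{3/2}+(\theta+\rho-m)^{3/2}<(1-\xi+\rho)^{3/2}$ for $\mu\le m\le\rho$.
\item[(d)] $q^4\delta^3/(y-1)^2<1.048$.
\item[(e)] If $0.05\le\gamma\le0.05+1.06\,\delta$, then
\[
1.68+\gamma q^2\rho<(1+\gamma)(1-\xi+\rho)\quad\text{and}\quad 1.048+\gamma^2q^2<(1+\gamma)^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use $y\ge1+1.5\delta$ throughout, and we write $v=y^{-1/3}$.

(a) The minimum of $\sigma=\theta^{3/2}-1.68\,\theta+1.43$ is attained at $\sqrt\theta=1.12$ and equals $0.727536$. The lower bound on $\xi$ follows from $\rho\theta\ge\frac34+\frac94\delta$. The upper bounds are immediate.

(b) Regard $\phi=(1+\rho)^{3/2}-1-q\rho^{3/2}$ as a function of $\rho\ge\frac34$, with $q=1+1/(\rho+\frac14)$. Then
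\[
\phi'=\tfrac32\bigl(\sqrt{1+\rho}-\sqrt\rho\bigr)-\frac{\sqrt\rho\,(\rho+\frac34)}{2(\rho+\frac14)^2}
\ \ge\ \frac1{\sqrt{\rho+\frac12}}\left(\frac34-\frac{\rho+\frac34}{2(\rho+\frac14)}\right)\ge0 .
\]
So $\phi\ge\phi(\frac34)>0.0159$. If $\xi>0$, then $\delta<\frac19$ and $\rho<1$, and therefore $(1+\rho)^{3/2}-(1-\xi+\rho)^{3/2}\le1.5\sqrt2/144<0.015$. Hence both inequalities hold at $z=\rho$. The first is an equality at $z=0$. The second holds at $z=\frac12$, since $1+2^{-1/2}<1.49^{3/2}$. The claims follow because $(1+qz^{3/2})^{2/3}$ is convex in $z$.

(c) The left side is convex in $m$, so we check the endpoints. We have $q\rho^{3/2}\ge2y^{-1/2}(3y/4)^{3/2}>y$. This shows that at $m=\rho$ the left side is at most $1+q\rho^{3/2}$, and (b) applies.

For $m=\mu$, put $Q=\theta+\rho-\mu=y+0.75-0.6\delta$. It increases with $y$, and $Q\ge1.75+0.9\delta$. The right side is at least $Q^{3/2}+\frac32(0.6\delta-\xi)\sqrt Q$. It is therefore enough to prove
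\begin{equation}\label{eq:G}
4.096\,G<2.25\,(0.6-\xi/\delta)^2\,Q,\qquad\text{where }G=\delta(q/y)^2=v^4(1-v^2)(1+v^3)^2 .
\end{equation}
If $\delta<\frac19$, we use $G\le4\delta/(1+3\delta)$. Then \eqref{eq:G} follows from
\[
(0.35+2.25\delta)^2(1.75+0.9\delta)(1+3\delta)\ge0.214+3.49\,\delta+18.3\,\delta^2>7.4\,\delta .
\]
If $\delta\ge\frac19$, we need $4.096\,G<0.81\,Q$. The derivative $dG/dv$ has the sign of $2-3v^2+5v^3-6v^5$. This polynomial is decreasing for $v>0$ and changes sign between $0.8725$ and $0.873$. For $y\le\frac43$, the value of $G$ is thus at most its value at $y=\frac43$, which is below $0.365$, while $Q\ge1.85$. For $y\ge\frac43$ we have $G\le0.873^4(1-0.8725^2)(1+0.873^3)^2<0.385$ and $Q>1.95$. In both ranges the inequality holds.

(d) The left side equals $(1-v^6)(1+r)^3$, where $r=v^2(v^2+v-1)/(v^2+v+1)$. We claim that $r\le0.47v^6$, that is, that $P(v)=0.47(v^6+v^5+v^4)-v^2-v+1$ is nonnegative. This is clear for $v\le0.6$. On $[0.6,1]$ the polynomial $P$ is convex, and its tangent at $0.78$ is positive, because $P(0.78)>0.027$ and $|P'(0.78)|<0.02$. The AM--GM inequality now gives
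\[
(1-v^6)(1+0.47v^6)^3\le1.1025^4/1.41<1.048 .
\]

(e) We have $q^2\rho-\rho-1=1+\frac1{2y}-\frac1{4y^2}\le\frac54$. So the first inequality follows from
\[
1.68+1.25\gamma+\xi(1+\gamma)\le1.7498+1.34\,\delta<1+\rho .
\]
The second says that $0.048+\gamma^2(q^2-1)<2\gamma$. For $\gamma\le0.1$ this follows from $q^2-1\le3$. For $\gamma\ge0.1$ it follows from $\gamma(q^2-1)\le(0.71y-0.66)(2y+1)/y^2<1.42$.
\end{proof}

Choose $\hat\theta=1+\hat\delta>\theta$ and put $\gamma=0.05+1.05\,\hat\delta$. We take $\hat\theta$ so close to $\theta$ that (e) applies to $\gamma$ and
\begin{equation}\label{eq:hat}
\frac{q^4\hat\delta^3}{(\hat\theta^{3/2}-1)^2}\le1.048,\qquad \hat\theta\le1.01\,\theta,\qquad (\hat\theta/\theta-1)\,\hat\theta\le\mu\delta .
\end{equation}

\begin{definition}[Mass and Cost]
Let each leaf $X$ of a strategy tree carry a weight $\omega(X)>0$, which lifts do not change. The \emph{mass} of a leaf is $\omega(X)\theta^{d(X)}$. The mass of an internal node is the total mass of the leaves below it. The \emph{cost} of an internal node $X$ is $q^{\ell(X)}\mass(X)^{3/2}$, and the cost of a leaf is one quarter of this expression. The cost of a frontier is the sum of the costs of its nodes.
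\end{definition}

Consider a node $(A,B)$, and let $Z_{j-1}=(C_j,Z_j)$ describe the right path of $A$. Let $e_j$ be the label of $Z_{j-1}$, and put
\[
m_j=\mass(C_j),\qquad M_j=m_1+\dots+m_j,\qquad w(M)=\mu+\hat\delta M .
\]
We call $C_j$ \emph{large} if $m_j>w(M_{j-1})$. We call it \emph{covering} if $C_1,\ldots,C_{j-1}$ all lie on the lower side of $e_j$. In particular, $C_1$ is covering.

\begin{lemma}\label{lem:path}
There is a constant $\eta_1>0$ with the following property. Let $X=(A,B)$ be a node with $\ell(X)=0$, $\mass(B)\le1$ and $\mass(A)=\alpha\ge\rho$. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] $X$ has a frontier of cost at most $(1-\eta_1)(1-\xi+\alpha)^{3/2}$.
\item[(2)] $A$ has a first large cluster $C_j$, and $z=\mass(Z_{j-1})$ satisfies $z\ge\rho$ and
\begin{equation}\label{eq:prefix}
q^2\sum_{i<j}m_i^{3/2}\le(1-\xi+\alpha)^{3/2}-(1-\xi+z)^{3/2}.
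\end{equation}
\end{enumerate}
If in case (2) the cluster $C_j$ is covering and $m_j\le\rho$, then after one lift $X$ has a frontier of cost at most $(1-\xi+\alpha)^{3/2}-\eta_1$. All nodes of these frontiers have at most two left turns.
\end{lemma}
\begin{proof}
If $0<m\le w$, then $(\hat\theta^{3/2}-1)m^{3/2}\le(w+\hat\delta m)^{3/2}-w^{3/2}$, since the right side increases with $w$. Suppose that none of $C_1,\ldots,C_j$ is large. Summing this inequality and using \eqref{eq:hat}, we obtain
\[
q^2\sum_{i\le j}m_i^{3/2}\le q^2\,\frac{w(M_j)^{3/2}-\mu^{3/2}}{\hat\theta^{3/2}-1}\le E(M_j),
\qquad E(M)=\frac32\int_0^M\!\sqrt{1.68+1.048x}\,dx .
\]
Put $F(x,z)=(1-\eta_1)(1-\xi+x+z)^{3/2}-E(x)$. If $\eta_1$ is small enough, then $F$ has three properties.
\begin{itemize}
\item[(F1)] $F(x,z)$ is nondecreasing in $x\ge0$ as long as $z\ge\sigma+x/20$. Indeed, in this range $1-\xi+x+z\ge1.72+1.05x$.
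\item[(F2)] $F(0,z)\ge1+qz^{3/2}$ for $\sigma\le z\le\rho$, by Lemma~\ref{lem:num}(b). Also $F(0,z)\ge1+\frac12z^{3/2}$ for all $z\ge\sigma$, since there $(0.99+z)^{3/2}\ge1+z^{3/2}$.
\item[(F3)] $F(x,\rho+\gamma x)-q(\rho+\gamma x)^{3/2}$ is nondecreasing in $x\ge0$. To see this, differentiate. The Cauchy--Schwarz inequality and Lemma~\ref{lem:num}(e) give
\begin{align*}
\bigl(\sqrt{1.68+1.048x}+\gamma q\sqrt{\rho+\gamma x}\,\bigr)^2
&\le(1+\gamma)\bigl(1.68+1.048x+\gamma q^2(\rho+\gamma x)\bigr)\\
&\le(1-\eta_1)^2(1+\gamma)^2\bigl(1-\xi+\rho+(1+\gamma)x\bigr).
\end{align*}
\end{itemize}

Let $j\ge0$ be maximal such that none of $C_1,\ldots,C_j$ is large and $\mass(Z_j)\ge\sigma+M_j/20$. Write $M=M_j$ and $z=\mass(Z_j)$. The frontier $\{B,C_1,\ldots,C_j,Z_j\}$ costs at most $1+E(M)+qz^{3/2}$.

If $Z_j$ is a leaf, the last term can be replaced by $\frac12z^{3/2}$, and (1) follows from (F1) and (F2).

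If $z\le\rho+\gamma M$, let $x=\max\{0,(z-\rho)/\gamma\}$, so that $x\le M$. Then (F1)--(F3) give $F(M,z)\ge F(x,z)\ge1+qz^{3/2}$, and again (1) holds.

In the remaining case $C_{j+1}$ exists and $z>\rho+\gamma M$. If $C_{j+1}$ were not large, we would have
\[
\mass(Z_{j+1})-\sigma-M_{j+1}/20\ \ge\ \rho+\gamma M-1.05\,w(M)-\sigma-M/20=0,
\]
against the choice of $j$. So $C_{j+1}$ is the first large cluster, and (F1) gives \eqref{eq:prefix} for it.

For the last assertion, use the notation of (2) and lift $e_j$ to $X$. By Lemma~\ref{lem:lift}, the depth of $B$ rises by one, the depth of $C_j$ drops by one, the depths of $C_1,\ldots,C_{j-1}$ stay the same, and the depth of $Z_j$ does not rise. So the frontier $\{C_1,\ldots,C_j,B\cup Z_j\}$ costs at most
\begin{equation}\label{eq:pull}
q^2\sum_{i<j}m_i^{3/2}+\frac qy\,m_j^{3/2}+(\theta+z-m_j)^{3/2}.
\end{equation}
As $m_j\ge\mu\ge\delta+\xi$, the difference $(1-\xi+z)^{3/2}-(\theta+z-m_j)^{3/2}$ is nondecreasing in $z\ge\rho$. The assertion follows from \eqref{eq:prefix} and Lemma~\ref{lem:num}(c), after decreasing $\eta_1$ if necessary.
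\end{proof}

\begin{lemma}\label{lem:round}
There is a constant $\eta>0$ with the following property. Take any weighted strategy tree with at least two leaves whose root has mass $1$. After at most two lifts, the root has a frontier of cost at most $1-\eta$ whose nodes have at most two left turns.
\end{lemma}
\begin{proof}
Let $\beta>0$ be a small constant, to be fixed in Step 3, and put $\tau=\mu\beta$.

\medskip\noindent\emph{Step 1: Balance.} In the setting of Lemma~\ref{lem:lift}, suppose that $X_1$ lies on one side of $e$, while $X_2,\ldots,X_p$ and a child $Z$ of $Y_p$ lie on the other. The lift multiplies the mass of $X_1$ by $\theta$, divides that of $Z$ by $\theta$, and increases the mass of no leaf outside $X_1$. If $\mass(Z)>\max\{\hat\theta\mass(X_1),\tau\}$, the total mass drops by at least $\delta\tau(1/\theta-1/\hat\theta)$, and the root alone is the required frontier.

So assume that this never happens. Then the following hold at every node $(A,B)$.
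\begin{itemize}
\item[(B1)] If $C_j$ is not covering, then $m_j\le\max\{\hat\theta m_i,\tau\}$ for some $i<j$.
\item[(B2)] If $C_j$ is covering, then $m_j\le\max\{\hat\theta\mass(B),\tau\}$.
\item[(B3)] If $C_j$ is covering and $j\ge2$, then $\mass(Z_j)\le\max\{\hat\theta m_{j-1},\tau\}$.
\end{itemize}
In each case we take $e=e_j$. The piece $X_1$ is, respectively, the last earlier cluster on the upper side of $e_j$, the node $B$, and the cluster $C_{j-1}$.

Below we rescale the masses and $\tau$ together, always so that $\tau\le\mu$. If $C_i$ is not large, then $\hat\theta m_i\le w(M_i)$. Hence (B1) implies that \emph{a first large cluster is covering}.

\medskip\noindent\emph{Step 2: Light left children.} Walk down the right path of the root. At a node $(A,B)$, write $\alpha=\mass(A)$ and $b=\mass(B)$. If $\alpha+b\ge\frac12$ and $\alpha\le\rho b$, put $A$ in the frontier and move to $B$. This saves at least $(\alpha+b)^{3/2}-q\alpha^{3/2}-b^{3/2}$. The saving is at least a constant times $\alpha$, because $b\ge1/(2+2\rho)$ and, by Lemma~\ref{lem:num}(b), the function $((1+z)^{3/2}-1-qz^{3/2})/z$ has a positive infimum on $(0,\rho]$.

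We are therefore done if we reach a node of mass less than $\frac12$. We are also done if we reach a leaf of mass at least $\frac12$, because leaves are discounted. Otherwise we reach a node $X=(A,B)$ with $\alpha+b\ge\frac12$ and $\alpha>\rho b$. It remains to find a frontier of $X$ whose cost is less than $(\alpha+b)^{3/2}$ by a constant.

\medskip\noindent\emph{Step 3: The case $b<\beta$.} Take $b_0=\beta\max\{1,\hat\theta/\mu\}$ as the unit of mass. By (B2), no covering cluster is large, so no cluster is large. We fix $\beta$ so small that $\alpha\ge\frac12-\beta$ implies both $\alpha\ge\rho b_0$ and $(1-\eta_1)(b_0+\alpha)^{3/2}\le(1-\eta_1/2)\alpha^{3/2}$. Then Lemma~\ref{lem:path}(1) gives the frontier.

\medskip\noindent\emph{Step 4: The case $b\ge\beta$.} Rescale so that $b=1$. It suffices to save a constant in the new units. By Lemma~\ref{lem:path}, we may assume that its case (2) holds and that $m=m_j>\rho$. The cluster $C_j$ is covering, so $m\le\hat\theta$ by (B2). Put $M=M_{j-1}$, $z'=\mass(Z_j)$ and $b'=\theta+z'$.

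Lift $e_j$ to $X$. Now $X=(A',B')$ with $\mass(A')=M+m/\theta$ and $\mass(B')\le b'$. Since $b'+m/\theta=1+m+z'+\delta(1-m/\theta)$, Lemma~\ref{lem:num}(a) shows that
\begin{equation}\label{eq:loss}
(1-\xi)b'+m/\theta\le1+m+z'\qquad\text{whenever }m\ge\rho\theta^2 .
\end{equation}

Suppose first that $m\le\rho\theta b'$. By convexity, \eqref{eq:prefix} remains true with $0$ in place of $\xi$. In view of \eqref{eq:pull}, we need a positive constant lower bound on
\[
\Delta=(1+m+z')^{3/2}-\frac qy\,m^{3/2}-(\theta+z')^{3/2}.
\]
As $\Delta$ is nondecreasing in $z'$, we may assume that either $m=\rho\theta b'$, or $z'=0$ and $\rho\le m\le\rho\theta^2$. In the former case, \eqref{eq:loss} and Lemma~\ref{lem:num}(b) give $\Delta\ge(1-\xi+\rho)^{3/2}-1-q\rho^{3/2}>0$. In the latter case, consider the convex function $(\frac qy m^{3/2}+y)^{2/3}$. It is less than $1+m$ at $m=\rho$ by Lemma~\ref{lem:num}(c), and at $m=\rho\theta^2$ by the former case. So $\Delta$ is positive on this whole compact interval.

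Suppose now that $m>\rho\theta b'$. We apply Lemma~\ref{lem:path} to $(A',B')$, with $b'$ as the unit. In the present units, this raises the threshold for being large by at least $\mu\delta$. The clusters of $A'$ are $C_1,\ldots,C_{j-1}$, which are not large, followed by the clusters of $C_j$ with their masses divided by $\theta$. Suppose that there is a first large one, $C$. Apply (B1) and (B2) at the old node $(C_j,Z_j)$. They show that $C$ is a covering cluster of $C_j$ and that its new mass is at most $(\hat\theta/\theta)z'$.

If $j\ge2$, then (B3) gives $z'\le w(M)<m\le\hat\theta$. By \eqref{eq:hat}, the mass of $C$ is at most $w(M)+\mu\delta$, so $C$ is not large after all. Hence $j=1$, and $C$ is a covering cluster of $A'$. From $\rho(\theta+z')<m/\theta\le1.01$ we get $z'<0.35$, so the mass of $C$ is less than $\rho b'$.

Whether or not $C$ exists, Lemma~\ref{lem:path} therefore gives, after at most one more lift, a frontier of cost at most $((1-\xi)b'+M+m/\theta)^{3/2}-\eta_1$. By \eqref{eq:loss}, this is at most $(1+\alpha)^{3/2}-\eta_1$.
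\end{proof}

We now iterate Lemma~\ref{lem:round}. The limit on the number of pebbles is a hard constraint, so we must also ensure that no piece, however small, loses more than a bounded number of them.

\begin{proposition}\label{prop:step}
For every $y^*\ge1$ there is a positive integer $D$ with the following property. For every $y\in[1,y^*]$, every tree $T$ with $n>D$ vertices has a strategy tree, and an integer $\ex(X)$ for each leaf $X$, such that
\[
d(X)+\rev{X}\le\rev{T}+\ex(X),\qquad|\ex(X)|\le D,\qquad\ell(X)\le D,
\]
and
\begin{equation}\label{eq:step}
\sum_X(1+1/y)^{\ell(X)}\,y^{\ex(X)}\,|X|^{3/2}\le\tfrac14\,n^{3/2}.
\end{equation}
\end{proposition}
\begin{proof}
It is enough to treat one value of $y$, with $\frac18$ in place of $\frac14$. Indeed, the exponents are bounded by $D$, so the same strategy trees satisfy \eqref{eq:step} on a neighborhood of $y$ that does not depend on $T$, and $[1,y^*]$ is compact. For $y=1$, use Lemma~\ref{lem:split} with $r=\ex(X)=D=1024$. So let $y>1$, and let $J$, $N$ and $I\ge J$ be large integers to be chosen later. We may assume that $n\ge N$.

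\medskip\noindent\emph{Stage 1: Coarsening.} Let $S$ be a complete strategy tree of depth $\rev{T}-1$. We process nodes of $S$ from the root down. A node $X$ with $|X|\le n/N$ becomes a leaf. Otherwise let $X=(A,B)$. If $|B|>n/N$, we keep the label and process $A$ and $B$. If $|B|\le n/N$, we choose a minimal left child $Y$ below $X$ with $|X\setminus Y|\le n/N$, and lift the label of its parent to $X$. We make leaves of the upper side and of the lower side pieces, and then process $Y$.

By Lemma~\ref{lem:lift}, a node is never deeper when it is processed than it was in $S$. So if $d_1$ denotes depth in the resulting tree, every leaf satisfies
\[
|X|\le n/N\qquad\text{and}\qquad d_1(X)+\rev{X}\le\rev{T}+1 .
\]

Call a label \emph{marked} if the left child of its node is not a leaf. At most $N$ kept labels are marked, since both sides of such a label have more than $n/N$ vertices. By the minimality of $Y$, two consecutive lifts along a path of $S$ reduce the size by more than $n/N$, so a path contains at most $2N$ lifts. The nodes of $S$ with more than $n/N$ vertices are covered by at most $N$ paths. Hence at most $3N^2$ labels are marked.

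\medskip\noindent\emph{Stage 2: Rounds.} Give each leaf the weight $|X|\theta^{-d_1(X)}$, so that the root has mass $n$. Start with the frontier that consists of the root. In each of $I$ rounds, apply Lemma~\ref{lem:round}, suitably scaled, below every internal node of the current frontier. Mark all labels that are lifted.

After $i$ rounds, the internal nodes of the frontier cost at most $(1-\eta)^in^{3/2}$ in total. The leaves that join the frontier after round $J$ cost at most $(1-\eta)^Jn^{3/2}$ in total. A leaf that joins in the first $J$ rounds has $q^{\ell(X)}\mass(X)^{3/2}\le(4y^2)^J|X|^{3/2}$.

\medskip\noindent\emph{Stage 3: Finishing.} Let $X$ be an internal node of the last frontier. It contains $h\le H=3N^2+2I$ marked labels. By Lemma~\ref{lem:lift}(4), each of its other labels still has a leaf as its left child. Regard the leaves as single vertices.

If $h\ge1$, let $u$ be a lowest vertex such that $X_u$ contains more than $h/2$ marked labels. Unless $u$ is the root of $X$, lift the edge above $u$ to $X$. Replace $X$ in the frontier by $X\setminus X_u$ (if nonempty), the clusters of $X_u$, and $u$. Each of these contains at most $h/2$ marked labels, and has at most two left turns more than $X$. No leaf moves down by more than one level.

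After at most $1+\log_2H$ repetitions, no node of the frontier contains a marked label, and every leaf is at most one left turn away. So the sum of $q^{\ell}\mass^{3/2}$ over the leaves below $X$ is at most $2(4y)^{1+\log_2H}$ times the cost that $X$ had.

\medskip
Finally, put $\ex(X)=d(X)-d_1(X)+1$. The term of $X$ in \eqref{eq:step} is then $y\,q^{\ell(X)}\mass(X)^{3/2}$, and the whole sum is at most
\[
y\left(\frac{(4y^2)^J}{\sqrt N}+4(1-\eta)^J+2(4y)^{1+\log_2H}(1-\eta)^I\right)n^{3/2}.
\]
Choose $J$, then $N$, then $I$, so that this is at most $n^{3/2}/16$. Both $\ell(X)$ and $\ex(X)$ are now bounded above by a constant $D_0$. Take $D\ge\max\{D_0,N\}$ with $2^{D_0}y^{-D}\le1/16$, and raise $\ex(X)$ to $-D$ wherever it is smaller. This adds at most $n^{3/2}/16$ to the sum.
\end{proof}

\section{Time Upper-bound for Optimal Pebblings of All Trees}

Proposition~\ref{prop:step} can be used only when there are $D$ spare pebbles. The next lemma needs none. It lives on the spare pebbles that \eqref{eq:rec} itself provides.

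\begin{lemma}\label{lem:tight}
There is an absolute constant $K$ with the following property. Let $g$ be a positive nonincreasing function, let $c_1,c_2>0$, and let $T$ have $n\ge2$ vertices. Suppose that
\[
t(X,\rev{X}+s)\le c_1g(s)|X|^{3/2}+c_2|X|
\]
for all proper subtrees $X$ and all $s\ge0$. Then, for all $s\ge0$,
\[
t(T,\rev{T}+s)\le\Bigl(0.999\,g(s)+K\sum_{a\ge1}a^2g(s+a)\Bigr)c_1n^{3/2}+Kc_2n^{3/2}.
\]
\end{lemma}
\begin{proof}
Put $k=\rev{T}$, $\epsilon=10^{-3}$ and $\Gamma(m,a)=c_1g(s+a)m^{3/2}+c_2m$. The function $\Gamma$ is convex and superadditive in $m$.

Build a complete strategy tree from the root down. At a node $X$, consider the edges whose two sides have pebbling number at most $k-d(X)-1$, and choose one with the smallest lower side. The nodes with more than $(1-\epsilon)n$ vertices form a path. Let $A_1\supset\dots\supset A_L$ be the left children on this path. Let $u_j$ be the root of $A_j$, and put $k_j=k-d(A_j)$. We also put $A_0=T$, $A_j=\emptyset$ for $j>L$, and $n_{i,j}=|A_i\setminus A_j|$.

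We first show that $L=O(\sqrt n)$. Let $1\le j<L$. In the parent of $A_j$, the edge above $u_{j+1}$ has a lower side properly contained in $A_j$. Since this edge was not chosen, its upper side has pebbling number, and hence size, greater than $k_j\ge L-j+1$. That upper side lies in $A_{j-1}\setminus A_{j+1}$. So $\sum_{1\le j<L}(L-j+1)\le2n$, as required.

Write $f(j,a)=t(A_j,k_j+s+a)$, and apply \eqref{eq:rec} at each node of the path. The nodes hanging off the path partition $T$, and each has at most $(1-\epsilon)n$ vertices. Therefore
\begin{equation}\label{eq:unroll}
t(T,k+s)\le\Gamma((1-\epsilon)n,0)+\Gamma(\epsilon n,0)+\Gamma(n,1)+\sum_{j=1}^Lf(j,1).
\end{equation}

Let $1\le i<j\le L$ and $a\ge1$, and lift the edge above $u_j$ to $A_i$. The siblings of $A_{i+1},\ldots,A_{j-1}$ are upper side pieces. So $A_j$ moves up by at least $j-i-1$ levels, and the depth of a lower side piece in $A_h\setminus A_{h+1}$ changes by at most $1-(h-i)$. Lemma~\ref{lem:moves} gives
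\begin{equation}\label{eq:jump}
\begin{split}
f(i,a)\le{}&t(A_i\setminus T_{u_j},\,k_i+s+a-1)\\
&+4\sum_{h=i}^{j-1}\Gamma(n_{h,h+1},\,a-1+h-i)+2f(j,\,a+j-i-1).
\end{split}
\end{equation}

We need a cruder form of this for truncated trees. For $r\le L+1$, put $f_r(i,a)=t(A_i\setminus T_{u_r},k_i+s+a)$ if $i<r$, and $f_r(i,a)=0$ otherwise. Here $T_{u_{L+1}}=\emptyset$, so $f_{L+1}$ agrees with $f$. For all $1\le i<j$ and $a\ge1$ we have
\begin{equation}\label{eq:crude}
f_r(i,a)\le4\Gamma(n_{i,j},\,a-1)+2f_r(j,\,a+j-i-1).
\end{equation}
For $j<r$, this follows by restricting the lifted tree to $A_i\setminus T_{u_r}$, since the upper side and the lower side pieces partition $A_i\setminus A_j$. For $j\ge r$, it follows directly from the hypothesis.

We now bound $\sum_jf(j,1)$ in three steps. First we gain two pebbles. For $j\le L-3$, apply \eqref{eq:crude} from $j$ to $j+3$. Since $|T\setminus A_L|<\epsilon n$, we get
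\[
\sum_{j=1}^Lf(j,1)\le12\,\Gamma(\epsilon n,0)+3\,\Gamma(n,1)+2\sum_{i=1}^Lf(i,3).
\]
Next we make one long jump. Put $H=\lceil\sqrt L\,\rceil$ and $r(i)=\min\{i+H,L+1\}$. Apply \eqref{eq:jump} from $i$ to $r(i)$ whenever $r(i)\le L$. This gives
\[
\sum_{i=1}^Lf(i,3)\le\sum_{i=1}^Lf_{r(i)}(i,2)+4\sum_{a=2}^{H+1}\Gamma(n,a)+2L\,\Gamma(n,H+2).
\]
Finally, apply \eqref{eq:crude} repeatedly to $f_{r(i)}(i,2)$, each time advancing the index by $a+1$. Each application doubles both $a$ and the coefficient of the remaining term. When the second argument is $a$, the coefficient is $a/2$, and the index has advanced by an amount that is at least $a-2$ and does not depend on $i$. The term vanishes once this amount reaches $H$. Each vertex lies in at most $a+1$ of the sets $A_h\setminus A_{h+a+1}$, so
\[
\sum_{i=1}^Lf_{r(i)}(i,2)\le\sum_{a=2,4,8,\ldots\le H+1}2a(a+1)\,\Gamma(n,a-1).
\]

Substitute these three bounds in \eqref{eq:unroll}. The result is $\Gamma((1-\epsilon)n,0)+13\,\Gamma(\epsilon n,0)$ plus a combination of the terms $\Gamma(n,a)$ with $a\ge1$. The coefficient of $\Gamma(n,a)$ is $O(a^2)$, and the coefficients add up to $O(L+1)=O(\sqrt n)$. Since $(1-\epsilon)^{3/2}+13\epsilon^{3/2}<0.999$, the lemma follows.
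\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be a rooted tree with $n$ vertices and underlying undirected tree $U$. Then $T$ can be pebbled with $\rev{T}=\erank{U}+1$ pebbles in $O(n^{3/2})$ moves. More generally, for every fixed $c>0$ and all integers $s\ge0$,
\[
t\bigl(T,\erank{U}+1+s\bigr)=O\left(n+\frac{n^{3/2}}{(s+1)^c}\right).
\]
\end{theorem}
\begin{proof}
Let $K$ be the constant of Lemma~\ref{lem:tight}. Choose $\lambda\ge1$ with $K\sum_{a\ge1}a^2(1+a/2)^{-\lambda}\le0.0005$. Let $D$ be given by Proposition~\ref{prop:step} for $y^*=\exp(\lambda)$. Put
\[
p=\max\{8\lambda D^2,c\},\qquad g(s)=(1+s/p)^{-\lambda p}.
\]
If $g(s)\sqrt n\le1$, then $s\ge n^{1/(2\lambda p)}-1$. So by Corollary~\ref{cor:linear} there is a constant $c_2$ such that $t(T,\rev{T}+s)\le c_2n$ whenever $n\le D$ or $g(s)\sqrt n\le1$. Put $c_1=c_2\max\{2^{D+1},2000K/g(D)\}$. We prove by induction on $n$ that
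\[
t(T,\rev{T}+s)\le c_1g(s)n^{3/2}+c_2n\qquad\text{for all }s\ge0 .
\]
Together with Theorem~\ref{thm:kss}, this gives the result. We may assume that $n>D$ and $g(s)\sqrt n>1$.

Suppose that $s<D$. Then $s\le p$, and Bernoulli's inequality gives
\[
g(s+a)/g(s)\le\bigl(1+a/(2p)\bigr)^{-\lambda p}\le(1+a/2)^{-\lambda}.
\]
By Lemma~\ref{lem:tight}, the time is at most $(0.9995\,c_1g(s)+Kc_2)n^{3/2}\le c_1g(s)n^{3/2}$.

Suppose that $s\ge D$. Put $y=\exp(\lambda p/(p+s))$, which lies in $[1,y^*]$. We have $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$. With $x=i/(p+s)$, this gives
\[
g(s+i)\le g(s)\,y^{-i}\exp(4\lambda D^2/p)\le2g(s)\,y^{-i}\qquad\text{for }-D\le i\le2D .
\]
Take the strategy tree of Proposition~\ref{prop:step} for this $y$. By \eqref{eq:step}, its leaves are proper subtrees. Lemma~\ref{lem:moves} and the induction hypothesis give
\begin{align*}
t(T,\rev{T}+s)&\le\sum_X\sum_{i=0}^{\ell(X)}\binom{\ell(X)}{i}\Bigl(c_1\,g\bigl(s+i-\ex(X)\bigr)|X|^{3/2}+c_2|X|\Bigr)\\
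&\le2c_1g(s)\sum_X(1+1/y)^{\ell(X)}y^{\ex(X)}|X|^{3/2}+2^Dc_2n\\
&\le\tfrac12c_1g(s)n^{3/2}+\tfrac12c_1n\ \le\ c_1g(s)n^{3/2}.\qedhere
\end{align*}
\end{proof}

\section{A Matching Lower-bound for Caterpillars}

In the proof of Lemma~\ref{lem:tight}, most of the tree may be pebbled about $\sqrt n$ times. We now show that this cannot be avoided. The construction behaves like the Chinese rings puzzle: to free one vertex, the player has to set up an exact configuration on the next ones.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, there is a caterpillar $T$ with $n$ vertices such that $t(T,\rev{T})=\Omega(n^{3/2})$.
\end{theorem}
\begin{proof}
Let $L=\lfloor\sqrt n/2\rfloor$ and $k=2L$. Take a path $v_{L+1}\to v_L\to\dots\to v_1$ with root $v_1$. For each $j\le L$, attach $k-j-1$ leaves to $v_j$. The vertices $v_1,\ldots,v_L$ and their leaves number at most $Lk\le n/2$. Let the remaining vertices form a chain $W$ with root $v_{L+1}$, so that $|W|\ge n/2$.

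For large $n$ we have $\rev{W}\le\lceil\log_2n\rceil+1\le k-L$. The star formed by $v_j$ and its leaves has $k-j$ vertices. Downward induction with \eqref{eq:rec} gives $\rev{T_{v_j}}\le k-j+1$, and so $\rev{T}\le k$.

Consider any pebbling with at most $k$ pebbles. Call a move on $v_j$, where $j\le L$, \emph{full} if $v_1,\ldots,v_{j-1}$ are pebbled when it is made. During a full move, all $k$ pebbles are used by $v_1,\ldots,v_{j+1}$ and the leaves of $v_j$.

Let $t_0$ be a time after the last move, and let $t_1$ be the time of the last move on $v_1$. We construct $t_2,\ldots,t_L$ so that, for every $j\ge1$, the move at time $t_j$ is a full move on $v_j$, and $v_1,\ldots,v_j$ are pebbled throughout the interval between $t_{j-1}$ and $t_j$. This holds for $j=1$. Suppose that it holds up to some $j<L$. Then $v_{j+1}$ is pebbled at time $t_j$ but not at time $t_{j-1}$. So there is a move on $v_{j+1}$ strictly between these times. Let $t_{j+1}$ be the time of the one nearest to $t_j$. It has the required properties.

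The intervals are nested, so $t_1<t_3<t_5<\cdots$. Let $j\le L-2$ be odd. At time $t_j$ the subtree $T_{v_{j+2}}$ is empty, and at time $t_{j+2}$ there is a move on its root. Hence every vertex of $W$ receives a pebble between these two times. The pebbling therefore makes at least $\lfloor(L-1)/2\rfloor\cdot n/2$ moves.
\end{proof}

\section{Complexity of Shortest Optimal Pebblings}

An instance of \textsc{Distinct 3-Partition} consists of an integer $k$ and distinct integers $a_1,\ldots,a_{3m}$ with sum $mk$ and $k/4<a_i<k/2$. The question is whether the $a_i$ can be split into $m$ triples of sum $k$. Hulett, Will and Woeginger \cite{HWW} showed that this problem is NP-complete even when the numbers are written in unary. Our reduction pads an instance with one branch for each unused number, as Bessy et al.\ \cite{BBJRR} do for graph burning.

\begin{theorem}\label{thm:np}
Given a tree $T$ and an integer $t$, it is NP-complete to decide whether $t(T,\rev{T})\le t$.
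\end{theorem}
\begin{proof}
The number $\rev{T}$ is computable in polynomial time \cite{KSS,LY}. By Theorem~\ref{thm:main}, a shortest optimal pebbling is a certificate of polynomial length. So the problem is in NP.

Take an instance of \textsc{Distinct 3-Partition}. We may assume that $k\le4^m$, since otherwise dynamic programming over the $8^m$ subsets solves it in polynomial time. The tree $T$ has a root with the following branches. There are $m$ chains with $k$ vertices each. For each $x\in\{1,\ldots,k-1\}$ that is not among the $a_i$, there is a \emph{filler} with $x$ vertices. The filler with $k-1$ vertices is a star attached at its center, and the other fillers are chains. Thus $T$ has $n=1+k(k-1)/2$ vertices and $k-1-2m$ branches.

The center of the star has degree $k-1$, so $\rev{T}\ge k$ by Theorem~\ref{thm:kss}. For the converse, cut off the branches one at a time, starting with the star. Every other branch then has depth at most $k-1-2m$ and pebbling number at most $2m+1$. Hence $\rev{T}=k$. We claim that the instance is solvable if and only if $t(T,k)\le4n-2k-1$.

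Suppose that it is solvable. Divide each of the $m$ chains into three segments whose sizes form one of the triples and decrease towards the root. Together with the fillers, this gives one piece of each size $1,\ldots,k-1$. For $i=k-1,\ldots,1$, pebble all vertices of the piece of size $i$ from the bottom up, and then unpebble all but its root in the reverse order. This uses at most $k-1$ pebbles and $2(n-1)-(k-1)$ moves. Now pebble the root of $T$ and undo all the earlier moves. The total is $4n-2k-1$ moves.

Conversely, take a pebbling with $k$ pebbles and at most $4n-2k-1$ moves. Let $P$ be the set of non-root vertices that are pebbled during the last move on the root. Then $|P|\le k-1$, and $P$ contains the children of the root. By induction from the root, every non-root vertex is moved both before and after this move. A non-root vertex outside $P$ is moved at least twice on each side. So the number of moves is at least
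\[
1+2|P|+4(n-1-|P|)\ge4n-2k-1 .
\]
Equality must hold. Thus $|P|=k-1$ and, after the last move on the root, each vertex of $P$ is moved once and every other non-root vertex is moved twice.

For $p\in P$, let $V_p$ consist of $p$ and the vertices outside $P$ whose nearest ancestor in $P$ is $p$. These sets partition the branches. In the final part of the pebbling, a non-root vertex outside $P$ is pebbled during a single interval, which contains all moves on its parent. Hence all of $V_p$ is pebbled just before $p$ is unpebbled. If $p$ is the $i$th vertex of $P$ to be unpebbled, then the root and $k-1-i$ other vertices of $P$ are still pebbled, and so $|V_p|\le i$. The sizes add up to $n-1$, so they are exactly $1,\ldots,k-1$.

We have distributed the numbers $1,\ldots,k-1$ among the branches so that each branch receives numbers that add up to its size. If the filler of size $x$ has not received $x$, exchange all of its numbers for $x$. This preserves the sums and does not disturb any filler that already has its own size. In the end, the $m$ long chains hold exactly the $a_i$. Each holds three of them, because $k/4<a_i<k/2$.
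\end{proof}

\section{Discussion \& Open Problems}

By Theorems~\ref{thm:main} and~\ref{thm:lower}, the maximum of $t(T,\rev{T})$ over all trees with $n$ vertices is $\Theta(n^{3/2})$. The constant in our upper bound is very large, and we have not tried to reduce it. Several questions remain.

\begin{itemize}
\item What is the worst-case exponent for trees of bounded degree? It lies between $1.3317\ldots$ \cite{Yok} and $3/2$. The caterpillars of Theorem~\ref{thm:lower} have vertices of degree about $\sqrt n$.
\item Does one spare pebble already bring the worst-case exponent below $3/2$?
\item How well can the length of a shortest optimal pebbling of a tree be approximated in polynomial time?
\end{itemize}

\end{document}
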